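# Exact mobility edge and stable probing of localization in the non-Hermitian Aubry-André topolectrical circuit

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the non-reciprocal Aubry-André chain with an interface, skin states give way to Anderson-localized states at one critical value $\alpha_c$ of the imaginary phase of the potential. The topolectrical circuit proposed for this chain reproduces its Hamiltonian at only one frequency. We analyze the circuit at all complex frequencies. Its natural modes have an exact mobility edge made of two circular arcs, and the single transition broadens into a mixed phase around $\alpha_c$. We derive the driven voltage profile and the drive frequency at which its peak moves from the source to the interface. We then prove that a circuit with one node per site and harmonically modulated admittances is unstable whenever the imaginary phase controls the spatial decay rate. Finally, we construct a provably stable two-rail circuit whose steady state is exactly the phase-controlled profile.

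## I. Introduction

Quasiperiodic potentials and non-reciprocal hopping confine waves in different ways. The former cause Anderson localization (AL), as in the Aubry-André (AA) model [2]. The latter, as in the Hatano-Nelson model [3], causes the non-Hermitian skin effect (NHSE). Longhi [4] showed that an imaginary phase $\alpha$ in the AA potential can drive localization. With hoppings $t\pm\gamma$ and potential strength $\lambda$, the boundary between NHSE and AL is [5–7]

$$\alpha_c=\ln[(t+\gamma)/\lambda]. \tag{1}$$

Halder and Basu [1] proposed a topolectrical circuit (TEC) for this model with an interface. In simulations of 21 nodes driven at the resonant frequency $\omega_R$, the voltage peak moved from the interface to the source as $\alpha$ crossed $\alpha_c$. Near the crossing, a channel formed between the two.

Other work treats neighboring questions. Ref. [5] analyzes a damped, driven circuit, but with a real potential. Refs. [6,7] obtain Lyapunov exponents for frequency-independent Hamiltonians. Frequency control of the NHSE [8] and frequency-dependent non-Bloch theory [9] have been developed for periodic systems. Complex mobility edges are known in other quasiperiodic Hamiltonians [10], and the stability of negative-impedance elements is a recognized concern [11]. To our knowledge, the natural modes, the off-resonance response and the stability of the circuit of Ref. [1] have not been determined.

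In this work we determine all three. Equation (1) turns out to be the value of $\alpha$ at which a mobility edge passes through $\omega_R$. We also show that the profile proposed in Ref. [1] is not a stable steady state of the ideal circuit, and we give a circuit for which it is.

Section II sets up the model. Section III treats the natural modes, and Sec. IV treats the driven circuit and its stability. Section V concludes. The longer proofs are in the appendices.

## II. Theoretical model

Take $N=2n+1$ nodes $k=-n,\dots,n$, with the interface at $0$. We call the nodes $0$ and $\pm n$ *special*. Let $t>\gamma>0$ and $\lambda,\alpha>0$, let $\beta$ be irrational, and put

$$\varphi_k=2\pi(\beta k+\theta),\qquad a=\lambda\cosh\alpha,\qquad b=\lambda\sinh\alpha .$$

Ref. [1] fixes one phase $\theta$. Our asymptotic results hold on average over $\theta\in[0,1)$.

The Hamiltonian is $H=T+A+iB$, with $A=\mathrm{diag}(2a\cos\varphi_k)$ and $B=\mathrm{diag}(-2b\sin\varphi_k)$. For neighboring nodes, $T_{kk'}=t+\gamma$ if $|k'|>|k|$, and $T_{kk'}=t-\gamma$ otherwise. Let $D$ be the diagonal matrix of row sums of $T$. Its entries are $2t$ except at the special nodes.

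In the circuit, capacitors encode $T$ and $A$, resistors encode $B$, and inductors encode $D$. For ideal elements and time dependence $e^{i\omega\tau}$, the Laplacian of Ref. [1] is

$$\mathcal L(s)=s(D-T-A)+B+D/s,\qquad s=i\omega/\omega_R. \tag{2}$$

Thus $\mathcal L(i)=-iH$. With $\zeta=\omega_R/\omega$ we have $\mathcal L=-sP(\zeta)$, where

$$P(\zeta)=T+A+i\zeta B-(1-\zeta^2)D. \tag{3}$$

The natural frequencies are the $2N$ roots of $\det P$, and the modes $\psi$ solve $P\psi=0$. A mode grows in time if $\mathrm{Re}\,s>0$, and it oscillates if $\mathrm{Re}\,\zeta\ne0$.

Set $J=\sqrt{t^2-\gamma^2}$ and $g=\ln[(t+\gamma)/J]>0$. The substitution $\psi_k=e^{-g|k|}u_k$ makes every hopping equal to $J$. Away from the special nodes,

$$J(u_{k+1}+u_{k-1})+(\lambda_+e^{-i\varphi_k}+\lambda_-e^{i\varphi_k})u_k=Eu_k, \tag{4}$$

$$\lambda_\pm=a\pm b\zeta,\qquad E=2t(1-\zeta^2).$$

Capacitors and resistors scale differently with frequency, so the effective potential depends on $\zeta$. Define

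$$h(\zeta)=\ln\frac{\max|\lambda_\pm|}{J},\qquad \ell(\zeta)=\max\{0,h(\zeta)\}.$$

Let $L(\zeta)$ be the Lyapunov exponent of Eq. (4). Let $L_0(E,\lambda')$ be the exponent for the potential $2\lambda'\cos\varphi_k$, where $\lambda'$ may be complex.

**Lemma 1.** *We have*

$$L=\max\{L_0(E,\sqrt{\lambda_+\lambda_-}),\,h\}\ \ge\ \ell. \tag{5}$$

*Where $L>\ell$, Eq. (4) is uniformly hyperbolic and $L$ is harmonic in $\zeta$.*

This is the application of Avila's theory [12] made in Ref. [6], carried over to complex coefficients.

For an interval $X$ of nodes, let $\Delta_X$ be the corresponding principal minor of $P$, divided by $J^{|X|}$.

**Lemma 2.** *Fix $\zeta$ with $L>0$ and let $|X|\to\infty$. If $0\in X$, let both sides of $0$ in $X$ grow without bound. Then $|X|^{-1}\ln|\Delta_X|\to L$ in $L^1(d\theta)$.*

Both lemmas are proved in Appendix A. We also use a known fact about the Hermitian AA model with $\lambda'\ge0$. Its spectrum $\Sigma(\lambda')$ is symmetric and, by gap labeling, contains $0$. Moreover [13],

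$$L_0(E,\lambda')=\max\{0,\ln(\lambda'/J)\}\quad\text{for }E\in\Sigma(\lambda'). \tag{6}$$

## III. Natural modes of the TEC

### A. Mobility edge

The condition $\ell<g$ defines the lens

$$\Lambda=\Big\{\zeta:\ \max_\pm|\cosh\alpha\pm\zeta\sinh\alpha|<\frac{t+\gamma}{\lambda}\Big\}. \tag{7}$$

It is the intersection of two discs centered at $\pm\coth\alpha$, and it is empty when $a\ge t+\gamma$. Let $\Omega=\{\ell>g\}$ be its exterior.

By the *fraction* of modes with a given property we mean their number divided by $2N$, averaged over $\theta$. We normalize modes by $\max|\psi_k|=1$ and let $k_*$ be a node where the maximum is attained.

**Theorem 1.** *Fix a compact set $K$ and numbers $\eta,\delta,R>0$. As $n\to\infty$, the following hold for all modes with $\zeta\in K$, apart from a vanishing fraction. The constants $C$ do not depend on $n$ or $\theta$.*

*(a) If $K\subset\Lambda$, the mode is a skin mode:*

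$$|\psi_k|\le Ce^{-(g-\ell(\zeta)-\eta)|k|}\quad\text{for all }k.$$

*(b) If $K\subset\Omega$, then $|\psi_k|<\delta$ at every node within distance $R$ of the interface or an end.*

*(c) Suppose also that $K\subset\Omega$ avoids the imaginary axis and that $\beta=(\sqrt5-1)/2$. Let $R_*$ be the distance from $k_*$ to the nearest special node. Then*

$$|\psi_k|\le Ce^{-(\ell(\zeta)-g-\eta)|k-k_*|}\quad\text{for }|k-k_*|\le R_*/3.$$

The proof is in Appendix B. By (b), $R_*$ diverges for almost all modes in $\Omega$, so the oscillating ones are exponentially localized about a bulk peak. The boundary of $\Lambda$ is therefore a mobility edge. It passes through $\omega=\omega_R$ exactly when $\alpha=\alpha_c$.

### B. Mixed phase

Both sides of the edge are populated.

**Theorem 2.** *(a) Some compact subset of $\Omega\cap\{\mathrm{Re}\,\zeta>0\}$ contains a fraction of modes bounded away from zero if*

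$$\min\{2a,\ a+b\sqrt{1+J/t}\}>t+\gamma. \tag{8}$$

*(b) Some compact subset of $\Lambda$ does so if*

$$a^2+b^2\,\frac{J+\gamma}{t}<(t+\gamma)^2 \tag{9}$$

*and, in addition, either $a>t$ or $a+b\sqrt{1-J/t}<t+\gamma$.*

The proof is in Appendix C. Suppose $\alpha_c>0$. At $\alpha=\alpha_c$ we have $a+b=t+\gamma$, $a>b$ and $(J+\gamma)/t\le\sqrt2$, so the conditions of both parts hold strictly. **Skin and Anderson modes therefore coexist throughout an open interval around $\alpha_c$.**

Ref. [1] uses $t=1.53$, $\gamma=1.04$ and $\lambda=1.5$, for which $\alpha_c\simeq0.54$. Substitution into Eqs. (8) and (9) shows that the mixed phase contains at least $0.45\le\alpha\le0.80$. Table I compares the circuit with the Hamiltonian.

| | Hamiltonian [1,6,7] | Circuit |
|---|---|---|
| Harmonics of the potential | $\lambda e^{\pm\alpha}$ | $\lambda(\cosh\alpha\pm\zeta\sinh\alpha)$ |
| Skin modes | $\alpha<\alpha_c$ | $\zeta\in\Lambda$ |
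| Near $\alpha_c$ | single transition | mixed phase |

*Table I. Localization in the tight-binding model and in its circuit.*

## IV. Driven TEC

### A. Competition between AL and NHSE

Inject a unit current at node $m$, and let $V=\mathcal L^{-1}e_m$ be the harmonic response.

**Theorem 3.** *Let $\zeta\neq0$ and $L(\zeta)>0$. Put $m=\lfloor\xi_0n\rfloor$ and $k=\lfloor\xi n\rfloor$, with $|\xi|,|\xi_0|<1$. Then, in $L^1(d\theta)$,*

$$\frac1n\ln|V_k|\ \longrightarrow\ g(|\xi_0|-|\xi|)-L(\zeta)\,|\xi-\xi_0|. \tag{10}$$

*Proof.* For $k\le m$, Cramer's rule gives

$$|V_k|=\frac{e^{g(|m|-|k|)}}{|s|J}\left|\frac{\Delta_{[-n,k-1]}\,\Delta_{[m+1,n]}}{\Delta_{[-n,n]}}\right| .$$

Apply Lemma 2 to the three minors. For $k>m$, interchange $k$ and $m$ in the minors. ∎

Going from the source toward the interface, the voltage changes by a factor $e^{g-L}$ per node. Outside that segment it decays at the rate $g+L$. The peak is at the interface for $L<g$ and at the source for $L>g$. At $L=g$ the segment is flat on the exponential scale, which accounts for the channel seen in Ref. [1].

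At resonance $E=0$, so Eqs. (5) and (6) give $L=\alpha+\ln(\lambda/J)$ whenever $\lambda e^\alpha>J$. Hence

$$\ln|V_0/V_m|=(\alpha_c-\alpha)|m|+o(n).$$

For any real $\omega>0$, Eq. (5) gives $L\ge\ln[(a+b\zeta)/J]$. If $a\ge t+\gamma$, the peak is always at the source. Otherwise it is at the source for every frequency below

$$\omega_c=\omega_R\,\frac{\lambda\sinh\alpha}{t+\gamma-\lambda\cosh\alpha}. \tag{11}$$

If $\alpha_c>0$, then at $(\omega_R,\alpha_c)$ we have $L_0<g=h$. By continuity, $L=h$ in a neighborhood of this point. There the gain per node is exactly $(t+\gamma)/(a+b\,\omega_R/\omega)$, and the peak switches precisely at $\omega_c$. The transition can thus be crossed by sweeping the frequency, without changing a component.

### B. Instability of single-rail TECs

A harmonic response is observable as a steady state only if no mode grows. This requirement is restrictive even if the circuit is redesigned.

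Call a circuit *single-rail* if its Laplacian is tridiagonal and has the following properties.

1. Its entries are analytic for $\mathrm{Re}\,s>0$, real for real $s$, and continuous at the drive point $s_0$ on the imaginary axis.
2. Its diagonal is $y_0(s)+y_+(s)e^{-i\varphi_k}+y_-(s)e^{i\varphi_k}$, apart from $\theta$-independent corrections at the special nodes.
3. The product of the two off-diagonal entries of a bond is the same function of $s$ for every bond.

None of these functions depends on $n$. The class contains Eq. (2), together with any added uniform loss, capacitance or stable filtering.

**Theorem 4.** *Let a single-rail circuit satisfy $\mathcal L(s_0)=-i(H-E)$ for some $E\in\mathbb C$, and suppose*

$$L_0(E,\lambda)<\alpha+\ln(\lambda/J). \tag{12}$$

*Then the set of phases $\theta$ for which it has no growing mode has measure tending to zero as $n\to\infty$.*

*Proof.* Reality implies $y_-(s)=\overline{y_+(\bar s)}$. By continuity, there is a disc $O$ in the half-plane $\mathrm{Re}\,s>0$, close to $s_0$, on which $|y_+|>|y_-|$ and $L=h>0$. Lemma 2 then gives

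$$N^{-1}\ln|\det\mathcal L(s)|\to\ln|y_+(s)|\quad\text{in }L^1(d\theta),\qquad s\in O.$$

Suppose the phases without growing modes have measure bounded below along a subsequence. Average $N^{-1}\ln|\det\mathcal L|$ over those phases. The averages are harmonic on the half-plane and invariant under $s\to\bar s$. By Hadamard's inequality they are locally bounded above.

By Harnack's principle, a subsequence converges to a harmonic function $w$ with $w=\ln|y_+|$ on $O$. Write $w=\mathrm{Re}\,f$ with $f$ analytic. Then $y_+e^{-f}$ has modulus one on $O$, so it is constant, and $w=\ln|y_+|$ on the whole half-plane. For $s\in O$ we obtain

$$\ln|y_+(s)|=w(s)=w(\bar s)=\ln|y_-(s)|,$$

which is a contradiction. ∎

By Eq. (5), condition (12) describes exactly the regime in which $\alpha$ sets the decay rate. It is also the regime of nonzero winding number in $\theta$ [4,6]. In a stable single-rail circuit the decay rate is therefore $L_0(E,\lambda)$, which does not involve $\alpha$.

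For Eq. (2), where $E=0$, condition (12) reduces to $\lambda e^\alpha>J$. This includes a neighborhood of $\alpha_c$. The conclusion concerns long chains of ideal elements, so it does not contradict the finite-time simulations of Ref. [1].

### C. Stable TEC construction

A second rail removes the obstruction. The construction combines Hermitian doubling [14] with the one-sided damping of saddle-point flows [15].

Let $\tilde{\mathcal L}$ be Eq. (2) with $B\to-B$, that is, with $\alpha\to-\alpha$. For a drive frequency $\omega=\nu\omega_R$ with $\nu>0$, define

$$\mathcal M(s)=\begin{pmatrix}y(s)+\sigma&\mathcal L(s)\\ \tilde{\mathcal L}(s)&y(s)\end{pmatrix},\qquad y(s)=c\Big(s+\frac{\nu^2}{s}\Big). \tag{13}$$

Here $y$ is a grounded $LC$ resonator at each node, and $\sigma$ is a shunt conductance on the first rail only. Every entry is a real combination of $s$, $1$ and $1/s$. The circuit therefore needs only capacitors, inductors, resistors and the impedance converters already used in Ref. [1].

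**Theorem 5.** *Let $\sigma>0$, $c>2(t+\gamma+J+a)$ and $c\nu^2>2(t+\gamma)$. Suppose $\mathcal L(i\nu)$ is invertible, which holds for all but finitely many $\theta$. Then, for every $n$, all natural modes of $\mathcal M$ decay. A current $I$ injected into the first rail at frequency $\omega$ gives the steady state*

$$V^{(1)}=0,\qquad V^{(2)}=\mathcal L(i\nu)^{-1}I.$$

*Proof.* Apply the substitution $\psi_k=e^{-g|k|}u_k$ on both rails. It replaces $T$ by a real symmetric matrix $T_0$ and turns $\mathcal M$ into $s\mathbf C+\mathbf G+\mathbf K/s$. With $C_0=D-T_0-A$,

$$\mathbf C=\begin{pmatrix}c&C_0\\C_0&c\end{pmatrix},\quad \mathbf K=\begin{pmatrix}c\nu^2&D\\D&c\nu^2\end{pmatrix},\quad \mathbf G=\begin{pmatrix}\sigma&B\\-B&0\end{pmatrix}.$$

The bounds on $c$ make $\mathbf C$ and $\mathbf K$ positive definite. In particular, $s=0$ is not a natural frequency. For a mode $u=(u^{(1)},u^{(2)})$, the real part of $u^\dagger(s\mathbf C+\mathbf G+\mathbf K/s)u=0$ reads

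$$(\mathrm{Re}\,s)\big(u^\dagger\mathbf Cu+|s|^{-2}u^\dagger\mathbf Ku\big)=-\sigma\|u^{(1)}\|^2 .$$

Thus $\mathrm{Re}\,s\le0$, and equality forces $u^{(1)}=0$. The second row of Eq. (13) then gives $s=\pm i\nu$. The first row makes $\mathcal L(\pm i\nu)$ singular, which is excluded because $\mathcal L(-i\nu)=\overline{\mathcal L(i\nu)}$. So all modes decay.

Since $y(i\nu)=0$, the stated voltages solve $\mathcal M(i\nu)V=(I,0)$. Finally, $\det\mathcal L(i\nu)$ is a trigonometric polynomial in $\theta$ with nonzero extreme coefficient, so it has finitely many zeros. ∎

The second rail thus displays Eq. (10) as a true steady state. The added loss does not alter the profile, and the component values do not depend on $n$.

## V. Conclusion

The circuit of Ref. [1] has an exact mobility edge, Eq. (7), and a mixed phase around the transition point of its Hamiltonian. Its harmonic response is given by Eq. (10) and can be switched by the drive frequency. Control of the decay rate by $\alpha$ is incompatible with stability on one rail, and it is achieved exactly on two.

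The results assume linear elements, and Theorems 1–4 are asymptotic and averaged over $\theta$. Theorem 1(c) controls a mode in a diverging neighborhood of its peak, rather than on the whole chain. The interval in Theorem 2 is not claimed to be maximal, and we have not estimated the settling time of the two-rail circuit.

## Appendix A: Lyapunov exponent and minors

The arguments below allow arbitrary complex $E$, $J\neq0$ and $\lambda_\pm$ (not both zero), with $|J|$ in the definition of $h$. They also allow any $\theta$-independent diagonal shifts at the special nodes. We use two known results on analytic $SL(2,\mathbb C)$ cocycles over an irrational rotation.

- **Global theory [12].** Under $\varphi\to\varphi+i\epsilon$, the exponent $L(\epsilon)$ is convex and piecewise affine with integer slopes. If it is positive and affine near $0$, the cocycle is uniformly hyperbolic. Its invariant directions are then analytic in $\varphi$, and $L$ is harmonic in holomorphic parameters.
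- **Continuity and uniform bounds [13,16].** The exponent is continuous in the parameters. For each $\eta>0$, products of $r$ transfer matrices have norm at most $Ce^{(L+\eta)r}$, uniformly in $\theta$ and on compact parameter sets.

Each $\Delta_X$ is, up to sign, an entry of such a product with at most three modified factors. Hence

$$|\Delta_X|\le Ce^{(L+\eta)|X|}. \tag{A1}$$

*Proof of Lemma 1.* Suppose first that $\lambda_+\lambda_-\ne0$. As $\epsilon\to\pm\infty$, the exponent is asymptotic to $\ln|\lambda_\pm/J|\pm\epsilon$. Its slopes therefore lie in $\{-1,0,1\}$, and $L(\epsilon)$ is the maximum of these two lines and its own minimum value.

Reflection of the chain makes $L(\epsilon)$ even about the point where the two harmonics have equal modulus. The minimum is attained there and equals $L_0(E,\sqrt{\lambda_+\lambda_-})$. The resulting formula extends to $\lambda_+\lambda_-=0$ by continuity, and at $\epsilon=0$ it is Eq. (5). If $L>\ell$, then $L(\epsilon)$ is a positive constant near $0$, which gives the last claim. ∎

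*Proof of Lemma 2.* Suppose $L=h$. The minor $\Delta_X$ is a Laurent polynomial in $w=e^{2\pi i\theta}$ whose extreme coefficients have moduli $|\lambda_\pm/J|^{|X|}$. As in Herman's argument [17], Jensen's formula gives $\int\ln|\Delta_X|\,d\theta\ge h|X|$. Together with Eq. (A1), this proves convergence in $L^1$.

Otherwise $L>\ell$, and there are distinct analytic unstable and stable directions. Their slopes $p_u$ and $p_s$ satisfy

$$p(\varphi+2\pi\beta)=\frac{E-v(\varphi)}{J}-\frac1{p(\varphi)}, \tag{A2}$$

where $v$ is the potential in Eq. (4). Neither slope is constant, since $v$ is not.

A shift at an end node only changes a constant boundary vector. The shift at the interface inserts a constant shear $p\mapsto p+d$. Decomposing each stretch between special nodes along the two directions gives, uniformly in $\theta$,

$$|\Delta_X|=e^{L|X|+o(|X|)}\,|f_1f_2f_3+o(1)| .$$

The factors are determinants of pairs of unit vectors, each evaluated at a translate of $\theta$. The factors $f_1$ and $f_2$ vanish where $p_s$ and $p_u$, respectively, take a fixed value. The factor $f_3$ is present only if $0\in X$, and it vanishes where $p_s=p_u+d$.

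No factor vanishes identically. This is clear for $f_1$ and $f_2$, and for $f_3$ when $d=0$. If $p_s-p_u\equiv d\ne0$, subtracting the two copies of Eq. (A2) gives $p_sp_u\equiv1$. Then $p_u$ would be constant, which is impossible. By analyticity each factor has finitely many zeros, so $|X|^{-1}\ln|\Delta_X|\to L$ in measure.

Finally, this function differs from its mean by $|X|^{-1}\sum_j(\ln|w-w_j|-\ln^+|w_j|)$, where the sum runs over at most $2|X|$ zeros. This difference is bounded in $L^2(d\theta)$. Convergence in measure therefore implies convergence in $L^1$. ∎

## Appendix B: Proof of Theorem 1

**Distribution of natural frequencies.** The function $\Phi_n=N^{-1}\ln|\Delta_{[-n,n]}|$ is subharmonic in $\zeta$, and $\nabla^2\Phi_n/4\pi$ is the normalized counting measure of its zeros. Let $\mu_n$ be the joint distribution of $(\theta,\zeta)$, and put $\mu=\nabla^2L/4\pi$.

By Lemma 2, averages of $\Phi_n$ against bounded positive weights in $\theta$ converge pointwise to $L$ on $\{L>0\}$. They are subharmonic and locally bounded above, so they also converge in $L^1_{\rm loc}$ [18]. Hence $\mu_n\to d\theta\otimes\mu$ on that region. For every compact set $Y$ of pairs $(\theta,\zeta)$ with $L(\zeta)>0$,

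$$\limsup_n\mu_n(Y)\le(d\theta\otimes\mu)(Y). \tag{B1}$$

The same holds if $\theta$ is translated by an $n$-dependent amount.

By Lemma 1, $\mu$ vanishes on $\{L>\ell\}$. After discarding a vanishing fraction of the modes in $K$, we may therefore assume $L<\ell+\eta$. Fixed multiples of $\eta$ below are absorbed by decreasing $\eta$.

**Part (a).** Propagating $u$ outward from the interface gives $|u_k|\le Ce^{(\ell+2\eta)|k|}$. Multiply by $e^{-g|k|}$.

**Part (b).** Extend $\psi$ by zero outside the chain. For $k\in X=[k_1,k_2]$, Cramer's rule gives

$$|\Delta_X\psi_k|\le e^{g(k-k_1+1)}|\Delta_{[k+1,k_2]}\psi_{k_1-1}|+e^{g(k_2-k+1)}|\Delta_{[k_1,k-1]}\psi_{k_2+1}|. \tag{B2}$$

On $K$ we have $L\ge g+\kappa_0$ for some $\kappa_0>0$. Suppose $|\psi_k|\ge\delta$ for some $|k|\le R$, and take $X=[-r,r]$. Equations (A1) and (B2) give

$$|\Delta_X|\le C\delta^{-1}e^{(g+L+\kappa_0/4)r}.$$

If instead $k$ is within distance $R$ of an end, let $X$ be the $r+1$ nodes at that end. One term in Eq. (B2) then vanishes, and $|\Delta_X|\le C\delta^{-1}e^{gr}$.

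In each case, for large $r$,

$$|\Delta_X|\le e^{(L-\kappa_0/3)|X|}.$$

This inequality defines a compact set $Y_r$ of pairs $(\theta,\zeta)$ with $\zeta\in K$. It is independent of $n$, up to a translation of $\theta$. By Lemma 2 and dominated convergence, $(d\theta\otimes\mu)(Y_r)\to0$ as $r\to\infty$. Apply Eq. (B1), and then let $r\to\infty$.

**Part (c).** We adapt Jitomirskaya's interpolation argument [19]. By the symmetry $\zeta\to-\bar\zeta$, assume $\mathrm{Re}\,\zeta>0$. Then $\rho=\lambda_-/\lambda_+$ satisfies $|\rho|\le\rho_0<1$ on $K$.

Consider a box $X=[j-q,j+q]$ of $r=2q+1$ non-special nodes, and put $w_j=e^{-i\varphi_j}$. The substitution $w_j\to\rho/w_j$ reflects the box and preserves its determinant. Hence $J^r\Delta_X=Q(z_j)$, where $Q$ is monic of degree $r$ and $z_j=\lambda_+(w_j+\rho/w_j)$.

For any $r+1$ consecutive centers, Lagrange interpolation gives

$$1=\sum_j\frac{Q(z_j)}{\prod_{l\ne j}(z_j-z_l)},\qquad z_j-z_l=\lambda_+(w_j-w_l)\Big(1-\frac{\rho}{w_jw_l}\Big).$$

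The product of the last factors is $e^{o(r)}$ in modulus, uniformly, by equidistribution. The product of the $|w_j-w_l|$ consists of two products of the form $\prod_{l=1}^{M}|2\sin\pi l\beta|$. For the golden mean these are bounded below by a positive constant [20].

Thus, for large $q$, at least one of any $2q+2$ consecutive boxes is *good*, meaning $|\Delta_X|\ge e^{(\ell-\eta)r}$. Put $\kappa=\ell-g$. For a good box containing $k$, Eqs. (A1) and (B2) give

$$|\psi_k|\le C\exp[\,6\eta q-\kappa(q-|k-j|)\,]. \tag{B3}$$

Let $\varepsilon=7\eta/\kappa$, with $\eta$ small enough that $\varepsilon<1/2$. Since $|\psi_{k_*}|=1$, Eq. (B3) shows that for large $q$ no box with $|j-k_*|\le(1-\varepsilon)q$ is good.

Now take the $2q+2$ consecutive centers starting at $k_*-\lfloor(1-\varepsilon)q\rfloor$. These boxes avoid the special nodes when $3q\le R_*$. A good one among them must satisfy $|j-(k_*+q)|\le\varepsilon q+2$. Equation (B3) then gives

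$$|\psi_{k_*+q}|\le Ce^{-(\kappa-13\eta)q}.$$

The same argument applies at $k_*-q$, and bounded $q$ is absorbed into $C$. ∎

## Appendix C: Proof of Theorem 2

Call $\zeta$ a *contact point* if $L(\zeta)=\ell(\zeta)$. Put $\lambda'=\sqrt{a^2-b^2\zeta^2}$. By Eqs. (5) and (6), $\zeta$ is a contact point whenever $\lambda'\ge0$ and $E\in\Sigma(\lambda')$.

The top $E_*(\lambda')$ of the spectrum is continuous in $\lambda'$. Constant and single-site trial vectors, together with the triangle inequality, give

$$2\max\{J,\lambda'\}\le E_*(\lambda')\le2(J+\lambda').$$

**Part (a).** Let $\zeta$ increase from $1$ to $a/b$, so that $E$ decreases from $0$. If $E=-E_*(\lambda')$ at some point, that is a contact point with $\zeta^2\ge1+J/t$. Otherwise, at $\zeta=a/b$ we have $E\in[-2J,0]\subset\Sigma(0)$, which gives a contact point with $\lambda_+=2a$.

In either case, Eq. (8) places a contact point in the connected set $U=\Omega\cap\{\mathrm{Re}\,\zeta>0\}$. If $\mu(U)=0$, then $L-\ln|\lambda_+/J|$ is a non-negative harmonic function on $U$ with an interior zero. It therefore vanishes identically. This contradicts $L=2\ln|\zeta|+O(1)$ at infinity. So $\mu(U)>0$, and the convergence of $\mu_n$ proves the claim.

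**Part (b).** We first find a contact point in $\Lambda$.

Suppose $2t<E_*(a)$. Put $\zeta=ix$, so that $\lambda'=|\lambda_\pm|=\sqrt{a^2+b^2x^2}$ and $E=2t(1+x^2)$. At the tip of the lens, $\lambda'=t+\gamma$, and Eq. (9) gives

$$E>2(J+t+\gamma)\ge E_*(\lambda').$$

Since $E<E_*$ at $x=0$, equality holds at some point inside the lens.

Suppose instead that $2t\ge E_*(a)$, which forces $a\le t$. Then $E=E_*(\lambda')$ at some $\zeta\in[0,1)$, and there $\zeta^2\le1-J/t$. The additional hypothesis places this point in $\Lambda$.

Let $\zeta_1\in\Lambda$ be the contact point. Choose $g'$ with $\ell(\zeta_1)<g'<g$, and put $\Lambda'=\{\ell<g'\}$. Suppose the fraction of modes in $\Lambda'$ tends to zero along a subsequence.

Along a further subsequence, $\int\Phi_n\,d\theta$ converges in $L^1_{\rm loc}$ to a subharmonic function $\Phi$ that is harmonic in $\Lambda'$ [18]. Equation (A1) gives $\Phi\le L$ everywhere. Lemma 2 gives $\Phi=L$ near $\partial\Lambda'$, so $\Phi\ge g'$ on $\partial\Lambda'$. The minimum principle now yields $\Phi(\zeta_1)\ge g'$. This contradicts $\Phi(\zeta_1)\le L(\zeta_1)=\ell(\zeta_1)<g'$. ∎
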